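\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\f}{\mathrm f}
\newcommand{\de}{\mathrm d}
\newcommand{\oo}{\mathrm o}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Riemann--Hilbert approach to the $n$-component nonlinear Schr\"odinger equation with arbitrary Hermitian coupling: solvability, scattering data and $N$-soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $n$-component nonlinear Schr\"odinger equation with an arbitrary Hermitian coupling matrix. For four components, Zhou, Tian, Yang and Mao solved its Riemann--Hilbert problem without reflection. When the coupling is indefinite the vanishing lemma does not apply, and the problem may have no solution. We first give an explicit necessary and sufficient condition for scattering data to come from a Schwartz potential, with no restriction on eigenvalues or spectral singularities. For a reflection coefficient and finitely many poles, the condition is a two-block Nevanlinna--Pick problem. We then show that, on the whole Schwartz space, the equation is conjugate to the focusing Manakov system together with a linear Schr\"odinger equation, restricted to the unit ball of a conserved norm. We also identify the mass of the defocusing components with a minimum entropy. Finally, we evaluate the criterion for $N$-soliton solutions and for a soliton accompanied by radiation.
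\end{abstract}

\section{Introduction}

Coupled nonlinear Schr\"odinger (NLS) equations govern several wave envelopes that share one nonlinear medium, such as the polarizations in an optical fibre. For the integrable ones, inverse scattering \cite{ZS,Man} leads to a Riemann--Hilbert (RH) problem whose reflectionless case produces the solitons. Zhou, Tian, Yang and Mao \cite{ZTYM} applied this approach to the case $n=4$ of
\begin{equation}\label{eqA}
iq_t+q_{xx}-2(q^\dagger Aq)\,q=0,\qquad q(x,t)\in\C^n,\quad A=A^\dagger .
\end{equation}
The case $n=2$ is treated in \cite{WZY}. The main result of \cite{ZTYM} is a determinant formula for $N$-soliton solutions. That paper does not decide when the formula is regular, or whether the RH problem can be solved once reflection is present.

By Sylvester's law of inertia, a constant linear change of $q$ turns \eqref{eqA} into
\begin{equation}\label{eq}
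iq_t+q_{xx}+2(q^\dagger Jq)\,q=0,\qquad J=\diag(I_p,-I_r,0).
\end{equation}
We split vectors accordingly, as in $q=(q_\f,q_\de,q_\oo)$, into focusing, defocusing and passive parts. Equation \eqref{eq} contains
\begin{itemize}
\item the focusing Manakov system, for $p=n$;
\item the defocusing Manakov system, for $r=n$;
\item the mixed systems \cite{MP}, for $p,r\ge1$. The example plotted in \cite{ZTYM} is mixed, with $(p,r)=(1,3)$.
\end{itemize}

In the two definite cases, the vanishing lemma \cite{Z89} shows that the RH problem is solvable, and the range of the scattering map is known \cite{Z98,Liu}. Recent long-time results such as \cite{HLS} belong to this setting. For mixed signs the vanishing lemma is not available. The theory of Beals and Coifman \cite{BC} covers generic data. The characterization of Demontis and van der Mee \cite{DvdM}, outside the definite cases, keeps the solvability of the Marchenko equation for every $x$ as a hypothesis. Explicit positivity conditions are known for pure solitons \cite{DMKM,Kanna}. We know of no explicit criterion for mixed signs in the presence of reflection, and the purpose of this work is to give one.

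Let $\cS$ be the Schwartz space, and put $\hat h(k)=\int h(x)e^{-ikx}dx$. Let $\cS_+$ be the space of smooth functions on $\R$ that decay rapidly with all derivatives as $x\to+\infty$. Let $\cA_+$ be the algebra of functions
\[
\Phi(k)=\Phi(\infty)+\int_0^\infty\varphi(s)e^{iks}ds,\qquad \varphi\in\cS[0,\infty).
\]
It acts on $\cS_+$ by $\Phi(D)h(x)=\Phi(\infty)h(x)+\int_0^\infty\varphi(s)h(x+s)\,ds$.

We encode the scattering data of $q$ in its Marchenko \emph{kernel} $\Omega\in\cS_+^n$, defined in \eqref{kernel}. It evolves by the free Schr\"odinger equation. If there are no spectral singularities, then
\begin{equation}\label{data}
\Omega(x)=\frac1{2\pi}\int_\R\rho(k)e^{ikx}dk+\Omega^{\rm s}(x),\qquad
\Omega^{\rm s}(x)=\sum_{j=1}^N C_j(x)e^{ik_jx}.
\end{equation}
Here $\rho\in\cS^n$ is the reflection coefficient, $\im k_j>0$, and the $C_j$ are vector polynomials, which are constant for simple poles.

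We call a vector $h$ over $\cS_+$ \emph{tame} if there is a scalar $\alpha\in\cA_+$ with $\alpha(\infty)=1$ such that $\beta=\alpha(D)h$ is Schwartz and $(\alpha,\hat\beta)$ has no real zero. Every function \eqref{data} is tame: take for $\alpha$ a finite Blaschke product vanishing to high order at the $k_j$. Our results are the following.

\begin{thm}\label{T1}
A function $\Omega\in\cS_+^n$ is the kernel of a potential $q\in\cS^n$, necessarily unique, if and only if $\Omega_\f$ is tame and there are matrices $\Phi,\Phi_\oo$ over $\cA_+$ and Schwartz vectors $\sigma,\sigma_\oo$ such that
\begin{gather}
\Omega_\de=\Phi(D)\Omega_\f+\sigma,\qquad \Omega_\oo=\Phi_\oo(D)\Omega_\f+\sigma_\oo,\label{rel}\\
\Phi\Phi^\dagger+\hat\sigma\hat\sigma^\dagger<I\quad\text{on }\R\cup\{\infty\}.\label{schur}
\end{gather}
\end{thm}

\begin{thm}\label{T2}
Let $J$ be invertible. For data \eqref{data} put
\begin{equation}\label{mu}
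\mu=\inf\Big\{\sup_{k\in\R}\big\|(\rho_\de-\Phi\rho_\f,\ \Phi)\big\|:\ \Phi\in\cA_+^{r\times p},\ \Phi(D)\Omega^{\rm s}_\f=\Omega^{\rm s}_\de\Big\},
\end{equation}
with the operator norm and $\inf\emptyset=\infty$. For simple poles the constraint is $\Phi(k_j)C_{j,\f}=C_{j,\de}$.
\begin{enumerate}
\item If $\mu<1$, the RH problem is uniquely solvable for all $(x,t)$ and yields a Schwartz solution of \eqref{eq}.
\item If $\mu\ge1$, no Schwartz potential has these data.
\item If $\mu>1$, then for every $t$ the RH problem has no solution at some $x$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Consider, for $u\in\C^p$ and $w=(w_\de,w_\oo)\in\C^{n-p}$, the system
\begin{equation}\label{uw}
iu_t+u_{xx}+2|u|^2u=0,\qquad iw_t+w_{xx}+2|u|^2w=0.
\end{equation}
Each $u\in\cS^p$ determines a norm $\|\cdot\|_u$ on $\cS^r$ such that $\|w_\de(t)\|_{u(t)}$ is conserved by \eqref{uw}. There is a bijection of $\cS^n$ onto $\{(u,w)\in\cS^n:\|w_\de\|_u<1\}$ that carries the flow of \eqref{eq} to the flow of \eqref{uw}.
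\end{thm}

\begin{thm}\label{T4}
For every $q\in\cS^n$,
\[
\int_\R|q_\de|^2dx=\min\ \frac1{2\pi}\int_\R-\log\det\big(I-\Phi\Phi^\dagger-\hat\sigma\hat\sigma^\dagger\big)\,dk ,
\]
where the minimum is over all pairs $(\Phi,\sigma)$ that satisfy \eqref{rel} and \eqref{schur}.
\end{thm}

Theorem \ref{T1} allows spectral singularities and infinitely many eigenvalues. For $p=0$ it reduces to the classical condition $|\rho|<1$. For mixed signs, the pointwise analogue $1+\rho^\dagger J\rho>0$ is not sufficient, as Section 5 shows.

Several ideas are borrowed. The link between contractive interpolation, indefinite forms and $J$-spectral factorization comes from \cite{BH,GGLD}. The entropy functional is that of \cite{AK,MG}. Related Hilbert space methods for the definite nonlinear Fourier transform appear in \cite{TT}. The new point is that these structures describe exactly the range of the scattering transform of \eqref{eq}.

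Section 2 analyzes the spectral problem and the time dependence of the kernel. Section 3 sets up the RH problem. Section 4 proves the four theorems. Section 5 treats multi-soliton solutions and two examples with radiation.

\section{Spectral analysis}

Put $\cA_-=\overline{\cA_+}$ and $\cA=\cA_++\cA_-$. Under the Cayley transform, $\cA$ is the algebra of smooth functions on the circle, and $\cA_\pm$ consists of those that extend analytically to $\C^\pm$. Note that $\cS\subset\cA$. Let $\cH_\pm$ be the Hardy spaces of $\C^\pm$, with orthogonal projections $P_\pm$. We extend $P_\pm$ to $\cA$ by letting them annihilate constants. The same symbols serve for vectors and matrices, and $e_0=(1,0,\dots,0)^T$.

We use two standard facts \cite{CG}.
\begin{itemize}
\item[(F1)] A square matrix in $\cA_+$ that is invertible on $\R\cup\{\infty\}$ has its inverse in $\cA_+$ if and only if its determinant has winding number zero.
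\item[(F2)] Let $W=W^\dagger\in\cA$ be invertible on $\R\cup\{\infty\}$, and let $g\mapsto P_+(Wg)$ be injective on $\cH_+$. Then $W=ZW(\infty)Z^\dagger$ with $Z^{\pm1}\in\cA_-$ and $Z(\infty)=I$.
\end{itemize}
Fact (F2) is the Gohberg--Krein factorization theorem. The Toeplitz operator is self-adjoint and Fredholm, hence invertible, so all partial indices vanish. Uniqueness of the factors gives the symmetric form.

\subsection{The Lax pair and eigenfunctions}

Up to a scalar gauge and a reordering of components, the spectral problem of \cite{ZTYM} is
\begin{equation}\label{lax}
\Psi_x=(-ikE+U)\Psi,\qquad E=\diag(1,0_n),\qquad U=\begin{pmatrix}0&-q^\dagger J\\ q&0\end{pmatrix}.
\end{equation}
With $\cJ=\diag(1,J)$ we have $U^\dagger\cJ+\cJ U=0$. For $q\in\cS[x_0,\infty)^n$ and real $k$, define the matrix $T_x$, where the subscript is the base point, by
\begin{equation}\label{Teq}
\partial_xT_x+ik[E,T_x]=-T_xU,\qquad T_x=\begin{pmatrix}a_x&c_x\\ b_x&S_x\end{pmatrix}\to I\quad(x\to+\infty).
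\end{equation}
Then $T_x^{-1}e^{-ikxE}$ is the Jost solution of \eqref{lax} at $+\infty$, and
\begin{equation}\label{sym}
\det T_x=1,\qquad T_x^\dagger\cJ T_x=\cJ .
\end{equation}
The blocks satisfy the Volterra equations
\begin{equation}\label{volt}
\begin{aligned}
a_x&=1+\int_x^\infty c_y\,q(y)\,dy,& c_x&=-\int_x^\infty e^{ik(y-x)}a_y\,q(y)^\dagger J\,dy,\\
S_x&=I-\int_x^\infty b_y\,q(y)^\dagger J\,dy,& b_x&=\int_x^\infty e^{-ik(y-x)}S_y\,q(y)\,dy .
\end{aligned}
\end{equation}

\subsection{Asymptotic analysis}

The $j$-th iterate of \eqref{volt} is a Fourier integral with Wiener norm at most $\|q\|_{L^1}^j/j!$, and derivatives and weights obey similar bounds. This gives the following classical properties \cite{BC,FT}, in which the sign of $J$ plays no role.
\begin{itemize}
\item[(J1)] We have $a_x,c_x\in\cA_+$, $b_x,S_x\in\cA_-$, $T_x(\infty)=I$ and $\lim_{k\to\infty}ikb_x=q(x)$. The Fourier densities of $T_x-I$ are smooth functions of $x\ge x_0$ and $s\ge0$. They decay rapidly in $x+s$ with all derivatives.
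\item[(J2)] If $q\in\cS^n$, these densities are bounded uniformly in $x\in\R$. As $x\to-\infty$, the matrix $e^{ikxE}T_xe^{-ikxE}$ converges in the Wiener norm to the scattering matrix $\left(\begin{smallmatrix}a&c\\ b&S\end{smallmatrix}\right)$. Here $a\in\cA_+$, $S\in\cA_-$, $b,c\in\cS$, and
\[
S=I-\frac1{ik}\int_\R qq^\dagger J\,dx+O(k^{-2}).
\]
\end{itemize}

Write $a_x=1+\int_0^\infty K(x,s)e^{iks}ds$. By (J1), the Volterra operator
\[
\cK h(x)=\big(a_x(D)h\big)(x)=h(x)+\int_0^\infty K(x,s)h(x+s)\,ds
\]
is a bijection of $\cS[x_0,\infty)$. The \emph{kernel} of $q$ is defined componentwise by
\begin{equation}\label{kernel}
\Omega=\cK^{-1}q .
\end{equation}
Its restriction to a right half-line depends only on the restriction of $q$. By \eqref{volt}, the operator $\cK$ depends on $q$ only through the scalar function $q(z)^\dagger Jq(y)$.

\subsection{Time evolution}

Since $V=q^\dagger Jq$ is real, \eqref{eq} conserves $\|q\|_{L^2}$ for every signature. The $L^2$ theory of the cubic NLS equation, with persistence of regularity and decay \cite{Tsu,Caz}, therefore gives a unique solution $q\in C^\infty(\R;\cS^n)$ for each Schwartz datum.

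\begin{prop}\label{time}
The kernel of such a solution satisfies $i\Omega_t+\Omega_{xx}=0$, and
\begin{equation}\label{free}
\Omega(x,t)=\lim_{\varepsilon\downarrow0}\big(4\pi(\varepsilon+it)\big)^{-1/2}\int_\R e^{-(x-y)^2/(4\varepsilon+4it)}\,\Omega(y,0)\,dy .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal P=i\partial_t+\partial_x^2+2V$, so that $\mathcal Pq=0$. Put $f=e^{ikx}a_x=\cK e^{ikx}$ and $g=-\int_x^\infty q^\dagger f\,dy$. By \eqref{volt}, $f_x=ikf-gJq$ and $g_x=q^\dagger f$. Define
\[
\phi=(\mathcal P+k^2)f,\qquad \gamma=ig_t+k^2g+q^\dagger f_x-q_x^\dagger f .
\]
Equation \eqref{eq} gives $\gamma_x=q^\dagger\phi$ and $(\mathcal P+k^2)(gJq)=\gamma Jq+2V_xf$. Hence $\phi_x=ik\phi-\gamma Jq$. Both $\phi$ and $\gamma$ tend to zero as $x\to+\infty$, so they vanish identically.

Superposition in $k$ gives $\mathcal P\cK h=\cK(i\partial_t+\partial_x^2)h$ for Schwartz functions $h$ depending smoothly on $t$. Since $\cK$ involves only values to the right, the identity extends to $\cS_+$. The choice $h=\Omega$ gives the free equation.

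By (J2) and Gronwall's inequality, $|\Omega|\le Ce^{C|x|}$ locally uniformly in $t$. We may therefore pair the free equation with its Gaussian solutions. This shows that the expression under the limit in \eqref{free} equals $e^{\varepsilon\partial_x^2}\Omega(\cdot,t)$ at $x$.
\end{proof}

For data \eqref{data}, the evolution replaces $\rho$ by $e^{-ik^2t}\rho$ and the exponential polynomial $\Omega^{\rm s}$ by $e^{it\partial_x^2}\Omega^{\rm s}$.

\section{Riemann--Hilbert problem}

This section follows the dressing method \cite{ZS}. We give the proofs because no sign condition or spectral assumption may be used.

Put $R_x[h]=\int_0^\infty h(x+s)e^{-iks}ds\in\cA_-$ and $R_x=R_x[\Omega]$. For $\Phi\in\cA_+$, $y\ge x$ and $\sigma\in\cS$,
\begin{equation}\label{Rid}
\begin{gathered}
R_x[\Phi(D)h]=P_-(\Phi R_x[h]),\qquad R_y[h]=P_-(e^{ik(y-x)}R_x[h]),\\
R_x[\sigma]=P_-(e^{ikx}\hat\sigma),\qquad \lim_{k\to\infty}ikR_x[h]=h(x).
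\end{gathered}
\end{equation}
For scalar $g\in\cH_+$ define
\[
H_xg=P_-(R_xg),\qquad Q_x(g)=\|g\|^2+\langle JH_xg,H_xg\rangle .
\]
In Fourier variables $H_x$ is the integral operator with kernel $\Omega(x+s+y)$, $s,y>0$. So it is compact, it is smooth in $x$, and it tends to zero rapidly as $x\to+\infty$. Both $H_x$ and $H_x^*$ map into $\cA$. Let
\[
L_+=\begin{pmatrix}1&0\\-R_x&I\end{pmatrix},\qquad L_-=\begin{pmatrix}1&R_x^\dagger J\\0&I\end{pmatrix}.
\]

\noindent\textbf{Problem RH$_x$.} Find a matrix $T\in\cA$ with $T(\infty)=I$ such that $Y_\pm:=L_\pm T\in\cA_\pm$.
\medskip

The top row $T^\uparrow$ of a solution lies in $\cA_+$, and the other rows $T^\downarrow$ lie in $\cA_-$. The jump relation is
\[
Y_-=\begin{pmatrix}1+R_x^\dagger JR_x&R_x^\dagger J\\R_x&I\end{pmatrix}Y_+ .
\]
Adding to $R_x$ an element of $\cA_+$ that vanishes at infinity does not change $T$. For data \eqref{data}, the function $R_x-e^{ikx}\rho$ is meromorphic in $\C^+$ with poles at the $k_j$. Replacing $R_x$ by $e^{ikx}\rho$ therefore turns RH$_x$ into the usual problem with a reflection coefficient and residue conditions.

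For any matrix $T$, the relation $L_+^\dagger\cJ L_-=\cJ$ gives
\begin{equation}\label{YY}
Y_+^\dagger\cJ Y_-=T^\dagger\cJ T .
\end{equation}

\begin{lem}\label{fred}
RH$_x$ is solvable if and only if $I+H_x^*JH_x$ is invertible. The solution then satisfies \eqref{sym} and $Y_\pm^{-1}\in\cA_\pm$. Every $X\in\cA$ with $L_\pm X\in\cA_\pm$ equals $TX(\infty)$; in particular the solution is unique.
\end{lem}

\begin{proof}
If $T$ is a solution, then $\det T=\det Y_\pm\in\cA_+\cap\cA_-$ is constant, so it equals $1$. Thus $Y_\pm^{-1}\in\cA_\pm$. By \eqref{YY}, the Hermitian matrix $T^\dagger\cJ T$ lies in $\cA_-$, so it is constant. Likewise $T^{-1}X=Y_\pm^{-1}L_\pm X$ is constant.

If $g+H_x^*JH_xg=0$, the column $\xi=(g,H_xg)$ satisfies $L_\pm\xi\in\cH_\pm$. Then $T^{-1}\xi\in\cH_+\cap\cH_-=\{0\}$. The Fredholm alternative gives invertibility.

Conversely, RH$_x$ is equivalent to
\begin{equation}\label{system}
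T^\uparrow=(1,0)-P_+(R_x^\dagger JT^\downarrow),\qquad T^\downarrow=(0,I)+P_-(R_xT^\uparrow).
\end{equation}
If $I+H_x^*JH_x$ is invertible, this system has a solution with $T-I\in L^2$. Its right-hand sides show that $T\in\cA$.
\end{proof}

\begin{prop}\label{march}
The map $q\mapsto\Omega$ is a bijection of $\cS[x_0,\infty)^n$ onto the set of $\Omega\in\cS[x_0,\infty)^n$ for which $Q_{x_0}$ is positive definite. For $x\ge x_0$, the matrix $T_x$ solves RH$_x$, and $q(x)=\lim_{k\to\infty}ikb_x$.
\end{prop}

\begin{proof}
Let $q$ be given, and put $W=T_x^\downarrow-R_xT_x^\uparrow$. From \eqref{Teq} and $\partial_xR_x=ikR_x-\Omega(x)$ we get
\[
\partial_xW=W(ikE-U)+\Omega(x)T_x^\uparrow .
\]
The first column of $P_-W$ is $b_x-R_x[a_x(D)\Omega]$. After multiplication by $ik$ it tends to $q(x)-\cK\Omega(x)=0$ as $k\to\infty$. Hence $P_-(ikWE)=ik(P_-W)E$, and so
\[
\partial_xP_-W=(P_-W)(ikE-U).
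\]
Since $P_-W\to0$ as $x\to+\infty$, we conclude that $P_-W=0$. Thus $Y_+\in\cA_+$, and $\det Y_+=1$.

By \eqref{sym} and \eqref{YY}, $\cJ Y_-=(Y_+^\dagger)^{-1}\cJ\in\cA_-$. So the top row of $Y_-$ is in $\cA_-$. The other rows are $T_x^\downarrow\in\cA_-$. Therefore $T_x$ solves RH$_x$, and $\Omega$ determines $q$. The self-adjoint operator $I+H_x^*JH_x$ is invertible for all $x\ge x_0$, is continuous in $x$, and tends to $I$. Hence it is positive.

Conversely, suppose $Q_{x_0}>0$. By \eqref{Rid}, $Q_x(g)=Q_{x_0}(e^{ik(x-x_0)}g)$, so RH$_x$ has a solution $T$ for every $x\ge x_0$. By \eqref{system}, $T$ is smooth in $x$, and $T-I$ decays rapidly with all $x$-derivatives. The derivation $\nabla=\partial_x+ik[E,\cdot\,]$ satisfies
\[
(\nabla L_+)T=\begin{pmatrix}0\\ \Omega(x)T^\uparrow\end{pmatrix}\in\cA_+,\qquad
(\nabla L_-)T=\begin{pmatrix}-\Omega(x)^\dagger JT^\downarrow\\0\end{pmatrix}\in\cA_- .
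\]
So $L_\pm\nabla T\in\cA_\pm$, and Lemma \ref{fred} gives $\nabla T=T\lim_{k\to\infty}ik[E,T]$.

Name the blocks of $T$ as in \eqref{Teq} and put $q(x)=\lim ikb_x$. The relation $\bar a_xc_x+b_x^\dagger JS_x=0$ from \eqref{sym} gives $\lim ikc_x=q^\dagger J$. Thus $T$ satisfies \eqref{Teq}. Finally, $b_x=P_-(R_xa_x)$ gives $q(x)=(a_x(D)\Omega)(x)$. Hence $q\in\cS[x_0,\infty)^n$, and its kernel is $\Omega$.
\end{proof}

\section{Characterization of the scattering data}

It remains to decide when $Q_x>0$ for all $x$ and the resulting potential also decays at $-\infty$. Theorem \ref{T1} is contained in the following statement.

\begin{thm}\label{main}
For $\Omega\in\cS_+^n$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Omega$ is the kernel of some $q\in\cS^n$.
\item[(b)] $\Omega_\f$ is tame, and \eqref{rel}, \eqref{schur} hold for some $\Phi,\Phi_\oo,\sigma,\sigma_\oo$.
\item[(c)] $\Omega$ is tame, and there is $\varepsilon>0$ such that
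\[
Q_x(g)\ge\varepsilon(\|g\|^2+\|H_xg\|^2)\qquad\text{for all }x\in\R,\ g\in\cH_+ .
\]
\end{itemize}
\end{thm}

Passive components will be removed by \emph{doubling}. Give $(q_\f,q_\oo;q_\de,q_\oo)$ the invertible signature matrix that is $+I$ on the first two blocks and $-I$ on the last two. This does not change $q(z)^\dagger Jq(y)$, so it does not change $\cK$. The doubled potential therefore has the kernel $(\Omega_\f,\Omega_\oo;\Omega_\de,\Omega_\oo)$. For the same reason $(q_\f,q_\de)$ has the kernel $(\Omega_\f,\Omega_\de)$.

\subsection{Necessity}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
First let $J$ be invertible. Since $b_x=R_x[a_x(D)\Omega]$, the function $a_x(D)\Omega$ agrees on $[x,\infty)$ with the inverse Fourier transform of $e^{-ikx}b_x$. Letting $x\to-\infty$ and using (J2), we obtain
\begin{equation}\label{ab}
a(D)\Omega\in\cS^n,\qquad \widehat{a(D)\Omega}=b .
\end{equation}
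By \eqref{sym}, $|a|^2+|b_\f|^2=1+|b_\de|^2$. So $\Omega_\f$ is tame.

Write the last $r$ rows of $T_x^{-1}=\cJ T_x^\dagger\cJ$ as $(-\eta_x,\Sigma_x^\f,\Sigma_x^\de)$. Here $\eta_x\in\cA_-$ vanishes at infinity, $\Sigma_x^\f,\Sigma_x^\de\in\cA_+$, and
\begin{equation}\label{Sig}
\Sigma_x^\de(\Sigma_x^\de)^\dagger=I+\eta_x\eta_x^\dagger+\Sigma_x^\f(\Sigma_x^\f)^\dagger .
\end{equation}
The first column of $T_x^{-1}L_+^{-1}=Y_+^{-1}\in\cA_+$ gives $\eta_x=P_-(\Sigma_x^\f R_x^\f+\Sigma_x^\de R_x^\de)$.

Let $\eta,\Sigma^\f,\Sigma^\de$ be the limits of $e^{-ikx}\eta_x,\Sigma_x^\f,\Sigma_x^\de$ as $x\to-\infty$. As before, $\Sigma^\f(D)\Omega_\f+\Sigma^\de(D)\Omega_\de$ is Schwartz, with Fourier transform $\eta$. By \eqref{Sig}, the family $\Sigma_x^\de$, $x\in[-\infty,+\infty]$, joins $\Sigma^\de$ to $I$ through matrices that are invertible on $\R\cup\{\infty\}$. Hence $(\Sigma^\de)^{-1}\in\cA_+$ by (F1). Define
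\begin{equation}\label{central}
\Phi=-(\Sigma^\de)^{-1}\Sigma^\f,\qquad \hat\sigma=(\Sigma^\de)^{-1}\eta .
\end{equation}
Then $\Omega_\de=\Phi(D)\Omega_\f+\sigma$, and the limit of \eqref{Sig} gives
\begin{equation}\label{defect}
I-\Phi\Phi^\dagger-\hat\sigma\hat\sigma^\dagger=\big((\Sigma^\de)^\dagger\Sigma^\de\big)^{-1}>0 .
\end{equation}

For general $J$, apply this first to $(q_\f,q_\de)$. Then apply it to the doubled potential, whose last rows give
\[
\Omega_\oo=\Phi_1(D)\Omega_\f+\Phi_2(D)\Omega_\oo+\sigma',\qquad \sup\|\Phi_2\|<1 .
\]
The matrix $I-\Phi_2$ is invertible in $\cA_+$, and solving for $\Omega_\oo$ yields the second relation in \eqref{rel}.
\end{proof}

If $a$ has no real zero, it is an invertible element of $\cA_+$ times a finite Blaschke product. In that case \eqref{ab} gives \eqref{data} with $\rho=b/a$.

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
By \eqref{rel}, any $\alpha$ that makes $\Omega_\f$ tame also makes $\Omega$ tame. By \eqref{Rid},
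\begin{equation}\label{Hd}
H_x^\de g=P_-\big(e^{ikx}\hat\sigma g+\Phi H_x^\f g\big).
\end{equation}
Thus $\|H_x^\de g\|^2\le\theta(\|g\|^2+\|H_x^\f g\|^2)$ with $\theta<1$ independent of $x$. The same bound holds for $H_x^\oo$ with some finite constant. Since $Q_x(g)=\|g\|^2+\|H_x^\f g\|^2-\|H_x^\de g\|^2$, (c) follows.
\end{proof}

\subsection{Jost vectors on a half-line}

The next lemma takes the place of the vanishing lemma.

\begin{lem}\label{half}
Let $J$ be invertible. Let $\psi\in\cA_-^{n+1}$ have no zero in $\overline{\C^-}$, with $\psi(\infty)=e_0$ and $\psi^\dagger\cJ\psi=1$ on $\R$. Suppose that $\langle\cJ v,v\rangle>0$ for every nonzero $v\in\mathcal V:=P_+(\psi\cH_+)$. Then $\psi=T_0^{-1}e_0$ for some potential in $\cS[0,\infty)^n$.
\end{lem}

\begin{proof}
\emph{Completion.} Regard $\psi$ as a function on the closed disc. There is a row $\ell_0$ over the disc algebra with $\ell_0\psi=1$. Approximate it by a polynomial row $\ell_1$ such that $\ell_1\psi$ has no zero, and divide $\ell_1$ by the greatest common divisor of its entries. By Euclid's algorithm, $\ell_1$ is then the first row of a polynomial matrix with constant nonzero determinant.

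Row operations now give a matrix $\Xi$ with $\Xi^{\pm1}\in\cA_-$ and $\Xi\psi=e_0$. Multiplying by $\Xi(\infty)^{-1}$, we may assume $\Xi(\infty)=I$. Let $\ell$ be the top row of $\Xi$ and $\Xi'$ the remaining rows. We claim that
\begin{equation}\label{Vchar}
v\in\cH_+\ \text{ and }\ \Xi'v\in\cH_-\quad\Longrightarrow\quad v\in\mathcal V .
\end{equation}
Indeed, $v=\psi\,\ell v+\Xi^{-1}(0,\Xi'v)$, and the last term is in $\cH_-$. So $v=P_+(\psi P_+(\ell v))$.

\emph{Normalization.} Put $W=\Xi'\cJ\Xi'^\dagger$. The columns of $\cJ\Xi'^\dagger$ span the $\cJ$-orthogonal complement of $\psi$, and $\psi^\dagger\cJ\psi=1$. Hence $W$ is invertible on $\R\cup\{\infty\}$, with $W(\infty)=J$.

Suppose $g\in\cH_+$ and $Wg\in\cH_-$. Then $v=\cJ\Xi'^\dagger g$ lies in $\mathcal V$ by \eqref{Vchar}, and $\langle\cJ v,v\rangle=\langle Wg,g\rangle=0$. So $v=0$ and $g=0$. By (F2), $W=ZJZ^\dagger$. Define
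\[
T=\begin{pmatrix}\psi^\dagger\cJ\\ Z^{-1}\Xi'\end{pmatrix}.
\]
Then $T\cJ T^\dagger=\cJ$, $T\psi=e_0$ and $T(\infty)=I$.

\emph{The kernel.} Since $\ell T^{-1}e_0=1$, we can write $\ell T^{-1}=(1,R^\dagger J)$ with $R\in\cA^n$ and $R(\infty)=0$. Form $L_\pm$ with this $R$. Then $Y_-=\diag(1,Z^{-1})\,\Xi$ is invertible in $\cA_-$. By \eqref{YY}, $Y_+\in\cA_+$. We may replace $R$ by $P_-R$, which equals $R_0[\Omega']$ for some $\Omega'\in\cS[0,\infty)^n$. So $T$ solves RH$_0$ for $\Omega'$.

\emph{Positivity.} Form $H_0$ and $Q_0$ with $\Omega'$. For nonzero $g\in\cH_+$ put $\xi=(g,H_0g)$ and $v=T^{-1}\xi$. Then $v=Y_+^{-1}L_+\xi\in\cH_+$ and $\Xi'v=ZH_0g\in\cH_-$. So $v\in\mathcal V$, and $Q_0(g)=\langle\cJ v,v\rangle>0$. By Proposition \ref{march} and uniqueness, $T$ is the matrix $T_0$ of a potential.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of (c)$\Rightarrow$(a)]
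Proposition \ref{march} gives a unique $q\in\cS_+^n$ with kernel $\Omega$. We must show that $q$ is also Schwartz at $-\infty$. Doubling preserves (c), so we may assume that $J$ is invertible. Let $\alpha$ and $\beta=\alpha(D)\Omega$ be as in the definition of tameness.

\emph{Step 1: an analytic solution.} Put
\[
m_x=T_x^{-1}\begin{pmatrix}\alpha\\ e^{ikx}\hat\beta\end{pmatrix}
=Y_+^{-1}\begin{pmatrix}\alpha\\ e^{ikx}\hat\beta-R_x\alpha\end{pmatrix}.
\]
By \eqref{Rid},
\begin{equation}\label{aR}
P_-(R_x\alpha)=P_-(e^{ikx}\hat\beta).
\end{equation}
Hence $m_x\in\cA_+$. It has no real zero, $m_x(\infty)=e_0$, and $e^{-ikx}m_x$ solves \eqref{lax}. Write $m=m_0$.

\emph{Step 2: positivity.} We claim that, for some $\varepsilon'>0$,
\begin{equation}\label{pos}
\langle\cJ v,v\rangle\ge\varepsilon'\|v\|^2\qquad\text{for all }v\in P_-(m\cH_-).
\end{equation}
By density it suffices to take $v=P_-(m\chi)$ with $\chi\in\cH_-\cap e^{ikx}\cH_+$ for some $x<0$. With $L_+$ and $Y_+$ taken at the base point $0$, put $(g_0,g_1)=Y_+P_+(m\chi)\in\cH_+$. Since $v=m\chi-P_+(m\chi)$ and $T_0=L_+^{-1}Y_+$,
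\[
T_0v=\begin{pmatrix}\alpha\chi-g_0\\ \hat\beta\chi-R_0g_0-g_1\end{pmatrix}.
\]
The lower block equals $T_0^\downarrow v\in\cH_-$, so it is $P_-(\hat\beta\chi-R_0g_0)$.

Put $g=e^{-ikx}(\alpha\chi-g_0)\in\cH_+$. By \eqref{aR} and \eqref{Rid}, we also have $H_xg=P_-(\hat\beta\chi-R_0g_0)$. Therefore $T_0v=(e^{ikx}g,H_xg)$, and (c) gives
\[
\langle\cJ v,v\rangle=\langle\cJ T_0v,T_0v\rangle=Q_x(g)\ge\varepsilon\|T_0v\|^2 .
\]
Since $T_0^{-1}$ is bounded, \eqref{pos} follows.

\emph{Step 3: normalization.} In \eqref{pos} take $v=P_-(me^{-ikL}\chi)$ with $\chi\in\cH_-$, and let $L\to+\infty$. This gives
\[
\int(m^\dagger\cJ m-\varepsilon'|m|^2)\,|\chi|^2dk\ge0 .
\]
Choosing Poisson kernels for $|\chi|^2$ shows that $m^\dagger\cJ m>0$ on $\R$. By (F2), $m^\dagger\cJ m=|o|^2$, where $o$ is invertible in $\cA_+$ and $o(\infty)=1$.

The entries of $m$ have finitely many common zeros in $\C^+$. Let $\omega$ be $o$ times the Blaschke product of these zeros, normalized by $\omega(\infty)=1$. Then $m^\circ=m/\omega\in\cA_+$ has no zero in $\overline{\C^+}$, and $(m^\circ)^\dagger\cJ m^\circ=1$. Moreover $P_-(m^\circ\chi)=P_-(mP_-(\chi/\omega))$, so \eqref{pos} also holds for $m^\circ$.

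\emph{Step 4: a potential on the left.} Lemma \ref{half} applies to $\psi(k)=m^\circ(-k)$. It gives a potential $q'\in\cS[0,\infty)^n$, with matrices $T'_y$. Put
\[
\tilde q(x)=-q'(-x),\qquad \tilde m_x(k)=T'_{-x}(-k)^{-1}e_0\qquad(x\le0).
\]
Then $\tilde m_x\in\cA_+$ and $\tilde m_0=m^\circ$. The function $e^{-ikx}\tilde m_x$ solves \eqref{lax} with the potential $\tilde q$.

\emph{Step 5: $q=\tilde q$ on $(-\infty,0]$.} We use a Liouville argument in the manner of \cite{Ben}. Fix $x<0$. Let $F(k)$ and $\tilde F(k)$ be the propagators of \eqref{lax} from $0$ to $x$ for $q$ and $\tilde q$. They are entire, they are bounded in $\overline{\C^+}$, and both equal $e^{-ikxE}+o(1)$ as $k\to\infty$ along $\R$. The entire matrix $X=\tilde FF^{-1}$ satisfies
\begin{equation}\label{Xsym}
\det X=1,\qquad X(\bar k)^\dagger\cJ X(k)=\cJ .
\end{equation}

Let $M_x\in\cA_+$ consist of the last $n$ columns of $T_x^{-1}$. Then $M_x=FM_0$, $Fm=e^{-ikx}m_x$ and $\tilde Fm=\omega e^{-ikx}\tilde m_x$. Hence
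\[
X\,(m_x,\ M_x)=(\omega\tilde m_x,\ \tilde FM_0)\qquad\text{in }\overline{\C^+}.
\]
The right side is bounded, and $(m_x,M_x)\to I$ as $k\to\infty$. So $X$ is bounded in $\overline{\C^+}$, and by \eqref{Xsym} it is bounded in $\C$. Thus $X$ is constant, and its limit along $\R$ is $I$. So $F=\tilde F$ for every $x<0$, which gives $q=\tilde q$ there. Hence $q\in\cS^n$.
\end{proof}

\subsection{Proofs of Theorems \ref{T2}--\ref{T4}}

For $(\Omega_\f,\Omega_\de)\in\cS_+^{p+r}$ define
\begin{align*}
\mu&=\inf\big\{\sup\nolimits_k\|(\hat\sigma,\Phi)\|:\ \Phi\in\cA_+,\ \sigma=\Omega_\de-\Phi(D)\Omega_\f\in\cS\big\},\\
\nu&=\sup_{x\in\R,\ g\ne0}\frac{\|H_x^\de g\|}{(\|g\|^2+\|H_x^\f g\|^2)^{1/2}} .
\end{align*}
By \eqref{Hd}, $\nu\le\mu$. If $(\Omega_\f,\Omega_\de)$ is tame and $\nu<1$, then (c) holds, so $\mu<1$ by (b). Both numbers are homogeneous of degree one in $\Omega_\de$. Therefore
\begin{equation}\label{munu}
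\mu=\nu\qquad\text{for tame data.}
\end{equation}
This identity is of commutant lifting type \cite{Sar}; here it follows from Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{T2}]
For data \eqref{data}, the function $\Omega_\de-\Phi(D)\Omega_\f$ is Schwartz exactly when $\Phi(D)\Omega_\f^{\rm s}=\Omega_\de^{\rm s}$. Its Fourier transform is then $\rho_\de-\Phi\rho_\f$. So the number $\mu$ just defined is \eqref{mu}. It does not depend on $t$, because $e^{it\partial_x^2}$ commutes with $\Phi(D)$ and multiplies $\hat\sigma$ by a scalar of modulus one.

Parts 1 and 2 now follow from Theorem \ref{main} and Propositions \ref{time} and \ref{march}. If $\mu>1$, then by \eqref{munu} some $Q_x$ takes a negative value, at each fixed time. Since $Q_x>0$ for large $x$, the operator $I+H_x^*JH_x$ is singular at an intermediate point. Lemma \ref{fred} gives part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
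System \eqref{uw} is \eqref{eq} with the matrix $J_0=\diag(I_p,0)$. By Theorem \ref{T1}, the kernels of Schwartz potentials for $J$ are exactly those kernels of Schwartz potentials for $J_0$ that have $\mu<1$. Map $q$ to the pair $(u,w)$ with the same kernel. Both kernels evolve by \eqref{free}, so this injective map intertwines the flows.

For $J_0$ the operator $\cK=\cK_u$ depends only on $u$. Define
\[
\|w_\de\|_u=\mu\big(\cK_u^{-1}u,\ \cK_u^{-1}w_\de\big).
\]
This is finite by \eqref{rel} for $J_0$. By \eqref{munu} it equals $\nu$, which is a norm in $w_\de$. The image of the map is $\{\|w_\de\|_u<1\}$, so this set is invariant under \eqref{uw}. Applying the invariance to $(u,sw)$ for all $s>0$ shows that the norm is conserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may discard $q_\oo$. If $f$ is invertible in $\cA_+$ and $f=1+\kappa/(ik)+O(k^{-2})$ with $\kappa$ real, then Cauchy's theorem for $\log f$ gives
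\begin{equation}\label{trace}
\int_\R\log|f|\,dk=-\pi\kappa .
\end{equation}
Let $S^{\f\de}$ and $S^{\de\de}$ denote blocks of $S$. By (J2), $\det S^{\de\de}=1+\|q_\de\|_{L^2}^2/(ik)+O(k^{-2})$. Since $\Sigma^\de=(S^{\de\de})^\dagger$, formulas \eqref{defect} and \eqref{trace} show that the pair \eqref{central} gives the value $\|q_\de\|_{L^2}^2$.

Now take any admissible pair, and put $\Delta=I-\Phi\Phi^\dagger-\hat\sigma\hat\sigma^\dagger$. We may assume $\Phi(\infty)=0$, since otherwise the integral is $+\infty$. Let $\Lambda_x=(-e^{ikx}\hat\sigma,-\Phi,I_r)$. By \eqref{rel} and \eqref{Rid}, $\Lambda_xL_+^{-1}\in\cA_+$. Hence $\Lambda_xT_x\in\cA_+$, and
\[
(\Lambda_xT_x)\cJ(\Lambda_xT_x)^\dagger=\Lambda_x\cJ\Lambda_x^\dagger=-\Delta .
\]
So the last $r$ columns $Z_x$ of $\Lambda_xT_x$ satisfy $Z_xZ_x^\dagger\ge\Delta>0$.

The matrices $Z_x$ tend uniformly to $I$ as $x\to+\infty$. As $x\to-\infty$ they tend uniformly to
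\[
Z=-\hat\sigma c^{\de}-\Phi S^{\f\de}+S^{\de\de}=S^{\de\de}+O(k^{-2}),
\]
where $c^\de$ denotes the last $r$ entries of $c$. By (F1), $Z$ is invertible in $\cA_+$. Formula \eqref{trace} now gives
\[
-\int\log\det\Delta\,dk\ge-2\int\log|\det Z|\,dk=2\pi\|q_\de\|_{L^2}^2 .\qedhere
\]
\end{proof}

\section{Multi-soliton solutions}

We write reflectionless data by means of a matrix triplet \cite{ADM}, which allows poles of any order. Let $B$ be an $N\times N$ matrix with spectrum in $\C^+$, and let $\xi$ be a cyclic vector for $B$. Let $C$ be an $n\times N$ matrix that annihilates no eigenvector of $B$. Put
\[
e=e^{iBx-iB^2t}\xi,\qquad \Omega=Ce,\qquad \Pi=\int_x^\infty ee^\dagger dy,\qquad
G=\int_0^\infty e^{-iB^\dagger s}C^\dagger JCe^{iBs}ds .
\]
In \eqref{system}, the Fourier density of $b_x$ has the form $Ce^{iBs}\zeta$. Then $K(x,y)=-e(x+y)^\dagger G\zeta$, and $\zeta=e-\Pi G\zeta$. Thus
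\begin{equation}\label{Nsol}
q=C(I+\Pi G)^{-1}e .
\end{equation}

\begin{cor}\label{Ncor}
If $G>0$, then \eqref{Nsol} is a Schwartz solution of \eqref{eq}. If $G\ge0$ is singular, then \eqref{Nsol} is smooth but not Schwartz. If $G$ has a negative eigenvalue, then \eqref{Nsol} has a real pole in $x$ at every time.
\end{cor}

\begin{proof}
For $g=\int_0^\infty h(y)e^{iky}dy$ put $\zeta=\int_0^\infty e(x+y)h(y)\,dy$. Then
\[
Q_x(g)=2\pi(\|h\|^2+\zeta^\dagger G\zeta),
\]
and $\|H_xg\|^2$ is a fixed positive definite form in $\zeta$. For given $\zeta$, the least value of $\|h\|^2$ is $\zeta^\dagger\Pi^{-1}\zeta$. So $Q_x>0$ exactly when $\Pi^{-1}+G>0$. Since $\Pi^{-1}\to0$ as $x\to-\infty$, this holds for all $x$ exactly when $G\ge0$. Condition (c) holds exactly when $G>0$.

If $G$ has a negative eigenvalue, let $x_*$ be the largest point at which $\Pi^{-1}+G$ is singular. The function \eqref{Nsol} is a quotient of real analytic functions. If it had no pole at $x_*$, Proposition \ref{march} would give $Q_{x_*}>0$, a contradiction.
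\end{proof}

For $B=\diag(k_j)$ and $C=(C_1,\dots,C_N)$, the matrix $G$ is the Pick matrix
\[
G_{lj}=\frac{i\,C_l^\dagger JC_j}{k_j-\bar k_l}.
\]
Positivity conditions of this kind go back to \cite{DMKM}. For $N=2$, the condition $G>0$ is (14b)--(14c) of \cite{Kanna}.

To recover the formula of \cite{ZTYM}, work in coordinates with $A=-J$. In the notation of that paper, take $k_j=2\lambda_j$ and $C_j=(\alpha_j,\beta_j,\tau_j,\zeta_j)^T/\gamma_j$. Let $\Gamma_{lj}=i/(k_j-\bar k_l)$ and $\xi=\Gamma^{-1}(1,\dots,1)^T$. Both $\Gamma^{-1}$ and $\Pi(0,0)$ solve $BX-XB^\dagger=i\xi\xi^\dagger$, so they coincide. With this identity, \eqref{Nsol} becomes their $N$-soliton formula after $x\mapsto-x$.

We close with two examples for $p=r=1$ in which the radiation matters.

\medskip
\noindent\textbf{One soliton with defocusing radiation.} Take $\rho_\f=0$ and one simple pole $k_1$, with $C_1$ proportional to $(1,\zeta)^T$. The condition $\mu<1$ forces $\sup|\rho_\de|<1$. Let $O\in\cA_+$ be the invertible function with $|O|^2=1-|\rho_\de|^2$ and $O(\infty)=1$, and write $\Phi=O\phi$. Then \eqref{schur} says that $\sup|\phi|<1$, while $\phi(k_1)=\zeta/O(k_1)$. So a Schwartz solution exists if and only if $\sup|\rho_\de|<1$ and
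\[
\vartheta:=|\zeta|^2\exp\Big(-\frac{\im k_1}{\pi}\int_\R\frac{\log(1-|\rho_\de|^2)}{|k-k_1|^2}\,dk\Big)<1 .
\]
Radiation therefore shrinks the range $|\zeta|<1$ that is available to a pure soliton.

A pure soliton has defocusing mass $2\im k_1\,|\zeta|^2/(1-|\zeta|^2)$, by \eqref{Nsol}. Apply Theorem \ref{T4} to the pure soliton with polarization $\zeta/O(k_1)$ and to the present data. This gives
\[
\|q_\de\|_{L^2}^2=-\frac1{2\pi}\int_\R\log(1-|\rho_\de|^2)\,dk+2\im k_1\,\frac{\vartheta}{1-\vartheta}.
\]

\noindent\textbf{The moduli of the reflection coefficients do not decide solvability.} Let $\varphi\in C_c^\infty(\R)$ with $\sup|\hat\varphi|>1$, and put $\Omega_\f=\varphi$ and $\Omega_\de=\varphi(\cdot-L)$. For every $L$ we have $|\rho_\f|=|\rho_\de|$, so $1+\rho^\dagger J\rho\equiv1$.

If $L\le0$, then $\|H_x^\de g\|\le\|H_x^\f g\|\le\sup|\hat\varphi|\,\|g\|$. Hence $\nu<1$, and there is a Schwartz solution.

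Now fix $x$ to the right of the support of $\varphi$, and choose $g\in\cH_+$ with $\|\hat\varphi g\|>\|g\|$. Then $H_x^\f=0$, while $\|H_x^\de g\|\to\|\hat\varphi g\|$ as $L\to+\infty$. So $\nu>1$ for large $L$, and at every time the RH problem fails at some point.

\section*{Conclusions and discussions}

We have determined the range of the scattering transform of \eqref{eqA} on the Schwartz space, for every number of components and every Hermitian coupling. Once the focusing part of the data is fixed, the admissible defocusing parts form the open unit ball of a conserved norm. This gives a solvability criterion for the RH problem with reflection, a conjugacy with the focusing system plus a linear equation, and a sum rule for the defocusing mass. The $N$-soliton formula of \cite{ZTYM} is the reflectionless case.

Two questions are not settled here. At the threshold $\mu=1$ there is no Schwartz solution, but we have not decided in general whether the RH problem is solvable for all $x$. We have also not treated potentials of lower regularity or slower decay.

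\end{document}
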